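\documentclass[preprint,sort&compress,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{T}}
\newcommand{\lin}{\mathrm{L}}
\newcommand{\wt}{\langle t\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}
\title{Global Solutions to the Two-Dimensional Non-resistive MHD Equations
with Large Initial Perturbations via a Single Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Jiang and S.~Jiang proved in [Adv. Math. 393 (2021), 108084] that the viscous
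non-resistive magnetohydrodynamic (MHD) equations on the two-dimensional torus
have global strong solutions for large reflection-symmetric perturbations of a
sufficiently strong magnetic field. We give a short, self-contained proof of
this theorem. After a quadratic change of the Lagrangian unknown, the problem
becomes a small-data fixed point equation in a Banach algebra, and one
contraction yields the solution for all time. No local existence theory or
continuation argument is needed. The field strength required is linear in the
initial $H^2$-energy, without the exponential factor of the original condition.
We then recover the decay rates in time and the rate of convergence to the
linearized problem.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Our subject is the system describing a viscous incompressible fluid that is a
perfect electrical conductor. In suitable units it reads
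\begin{equation}\label{mhd}
\begin{cases}
v_t+v\cdot\nabla v+\nabla p-\nu\Delta v=M\cdot\nabla M,\\
M_t+v\cdot\nabla M=M\cdot\nabla v,\\
\Div v=\Div M=0.
\end{cases}
\end{equation}
Here $v$ is the velocity, $M$ the magnetic field, $p$ the total pressure and
$\nu>0$ the viscosity. We work on $\T^2=\mathbb{R}^2/\mathbb{Z}^2$ and perturb
the rest state $v=0$, $M=(0,m)^{\tr}$, where $m>0$.

Small perturbations on $\mathbb{R}^2$ were treated by Lin--Xu--Zhang \cite{LXZ};
see \cite{Z14} for a shorter argument and \cite{DPZ} for data in $H^2$.
Pan--Zhou--Zhu \cite{PZZ} handled small perturbations on $\T^3$ under a
reflection symmetry, and Jiu--Xie--Yan \cite{JXY} recently considered symmetric
small data in $H^s(\T^n)$, $s>n/2+3$. Large perturbations of a strong field were
treated by Zhang \cite{Z16} on $\mathbb{R}^2$ and by Jiang--Jiang \cite{JJ} on
$\T^2$. The purpose of this paper is a simpler proof of the main result of
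\cite{JJ}, its Theorem 2.1. That theorem is accompanied by two asymptotic
statements, which we also reprove.

\subsection{Asymptotic behavior in time}
Decay rates for small solutions can be found in \cite{RWXZ,TW,PZZ}. For their
large solutions, with data only in $H^2$, Jiang--Jiang showed that
\[
\wt^{3/2}\|v\|_{H^1}+\wt\|v\|_{H^2}+\wt^{1/2}\|M-(0,m)^{\tr}\|_{H^2}
\]
stays bounded, where $\wt:=1+t$. In \cite{JJ} existence and decay rest on a
common family of energy inequalities, several of which contain cubic correction
terms. Here existence is proved separately, and decay then follows from the two
energy inequalities of the constant-coefficient linear equation.

\subsection{Asymptotic behavior in the field strength}
That a strong field weakens nonlinear interactions was proved for ideal fluids
by Bardos--Sulem--Sulem \cite{BSS}. For \eqref{mhd}, Zhang \cite{Z16} obtained
convergence to a linear flow as $m\to\infty$, and Jiang--Jiang \cite{JJ} found
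the rate $m^{-1/2}$. Three-dimensional counterparts, for Diophantine fields and
much smoother data, are due to Jiang--Jiang \cite{JJ3} and Zhao \cite{Zhao}.

The existence proofs in \cite{JJ,JJ3,Zhao} combine several tiers of \emph{a
priori} estimates with a local theory and a continuation argument, and each
requires $m$ to exceed an exponential function of a norm of the data. In
\cite{JJ} the local theory is itself substantial: it uses a Galerkin scheme with
a time-dependent basis, followed by an iteration. We know of no other proof of
\cite[Theorem 2.1]{JJ}. We replace this whole scheme by one contraction on
$[0,\infty)$. Its only linear ingredient is a second-order ordinary differential
equation for each Fourier mode, and no exponential appears.

Several ideas are borrowed. The Lagrangian damped wave formulation goes back to
\cite{LXZ}. The observation that symmetry makes the deformation of size
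$O(1/m)$, the anisotropic inequalities \eqref{p1}, the pressure estimate and the
time weights of Section \ref{sec:decay} come from \cite{JJ}; we prove all that we
use. Solving a Lagrangian fluid system by contraction in a space of multipliers
is the method of Danchin--Mucha \cite{DM}. The pressure is removed by a curl in
\cite[Section 6]{JJ} and in \cite{Zhao}. Our change of unknown is related to
Shatah's normal forms \cite{Sh} and to Alinhac's good unknown \cite{Al}. What we
add is the particular change of unknown \eqref{Q}, with its cut-off to a cone of
frequencies, and the algebra \eqref{Z} in which it is small.

Section \ref{sec:main} states the results. Section \ref{sec:exist} contains the
complete proof of the existence theorem. Sections \ref{sec:decay} and
\ref{sec:conv} treat the limits $t\to\infty$ and $m\to\infty$. The inviscid
system with damping, also studied in \cite{JJ}, is not considered here.

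\section{Main results}\label{sec:main}

We use the Lagrangian formulation of \cite{JJ}. Let $\zeta=y+\eta(y,t)$ be an
area-preserving flow map of $v$, labelled so that
$M\circ\zeta=m\partial_2\zeta$, and let $(u,q)=(v,p)\circ\zeta$. Put
\[
\A:=I+\tilde\A,\qquad
\tilde\A:=\begin{pmatrix}\partial_2\eta_2&-\partial_1\eta_2\\
-\partial_2\eta_1&\partial_1\eta_1\end{pmatrix},\qquad
G:=\A^{\tr}\A-I,\qquad b:=m\partial_2\eta .
\]
The operators $\nabla_\A$, $\Div_\A$, $\curl_\A$, $\Delta_\A$ are obtained from
the usual ones on replacing $\partial_j$ by $\A_{jl}\partial_l$; repeated
component indices are summed. Since $\partial_l\A_{jl}=0$, we have
$\Delta_\A=\Delta+\Div(G\nabla\,\cdot\,)$. The problem to be solved is
\begin{equation}\label{lag}
\begin{cases}
\eta_t=u,\\
u_t+\nabla_\A q-\nu\Delta_\A u=m^2\partial_2^2\eta,\\
\Div_\A u=0,\\
(\eta,u)|_{t=0}=(\eta^0,u^0).
\end{cases}
\end{equation}
Our notation is as follows.
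\begin{enumerate}[(1)]
\item Operators: $\Box:=\partial_t^2-m^2\partial_2^2$,
$L:=\Box-\nu\Delta\partial_t$, $\Lambda:=\sqrt{-\Delta}$,
$\nabla^\perp:=(-\partial_2,\partial_1)^{\tr}$, and
$\{f,g\}:=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$.
The Leray projection is $\PP$, and $\bar f$ is the average of $f$ in $y_2$.

\item Norms: $\|\cdot\|_j$ is the norm of $H^j=H^j(\T^2)$, and $\underline H^j$
is the subspace of functions with mean zero. For $0\leqslant i\leqslant2$,
\[
[f]_i^2:=\sum_{0\leqslant j\leqslant i}\|\partial_2^jf\|_{2-i}^2 .
\]
Thus $[f]_0=\|f\|_2$. The space with norm $[f]_1=\|(f,\partial_2f)\|_1$ is
called $X$. In $L^pH^j$, $L^pX$ and $C^0H^j$ the time interval is $[0,\infty)$.

\item Functionals:
$\mathfrak E_{2,i}:=\|\partial_2^i(\nabla\eta,u,b)\|_{2-i}^2$, with initial
value $\mathfrak E_{2,i}^0$, and $K:=(\mathfrak E_{2,0}^0)^{1/2}$. For a field
$w(y,t)$ with mean zero and $P_i:=\partial_2^i\Lambda^{2-i}$,
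\[
e_i(w):=\|P_i(w_t,m\partial_2w)\|_0^2,\qquad
d_i(w):=\|\nabla P_iw_t\|_0^2,\qquad
h_i(w):=\|\nabla P_iw\|_0^2 .
\]
These are comparable to $\|\partial_2^i(w_t,m\partial_2w)\|_{2-i}^2$,
$\|\partial_2^iw_t\|_{3-i}^2$ and $\|\partial_2^iw\|_{3-i}^2$.

\item Function classes: a field $w$ is \emph{symmetric} if $w_1$ is even and
$w_2$ is odd in $y_2$ (the odevity conditions of \cite{JJ}). A pair
$(\eta,u)\in\underline H^3\times\underline H^2$ is \emph{admissible} if both
fields are symmetric, $\det\nabla\zeta=1$ and $\Div_\A u=0$. The last two
conditions mean that
\begin{equation}\label{constr}
\Div\eta=-\{\eta_1,\eta_2\},\qquad \Div u=-\{u_1,\eta_2\}-\{\eta_1,u_2\}.
\end{equation}
A \emph{global strong solution} is a solution of \eqref{lag} with
\[
\eta\in C^0\underline H^3,\quad u\in C^0\underline H^2\cap L^2H^3,\quad
u_t\in C^0L^2\cap L^2H^1,\quad q\in C^0\underline H^2,
\]
such that each $\zeta(t)$ is a $C^1$-diffeomorphism of $\mathbb{R}^2$ with
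Jacobian $1$.

\item Constants: those implicit in $\lesssim_0$ are absolute. Those implicit in
$\lesssim$, and $c>0$, depend only on $\nu$. The constant $C$ depends only on
$\nu$ and $K$, and increases with $K$.
\end{enumerate}

\subsection{Existence of global solutions}

\begin{thm}\label{thm:exist}
There is $\delta\in(0,1]$, depending only on $\nu$, with the following property.
If $(\eta^0,u^0)$ is admissible and
\begin{equation}\label{strong}
m\geqslant\delta^{-2}\max\big\{(\mathfrak E_{2,0}^0)^{1/2},\ \mathfrak E_{2,0}^0\big\},
\end{equation}
then \eqref{lag} has exactly one global strong solution. The fields $\eta$ and
$u$ are symmetric, and
\begin{align}
&\sup_{t\geqslant0}\mathfrak E_{2,0}(t)+\int_0^\infty\|(u,m\partial_2\eta)\|_2^2\,\dd t
\lesssim\mathfrak E_{2,0}^0,\label{stab1}\\
&\int_0^\infty\|u\|_3^2\,\dd t\lesssim\mathfrak E_{2,0}^0(1+\mathfrak E_{2,1}^0).\label{stab2}
\end{align}
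Furthermore, for $0\leqslant j\leqslant 2$,
\begin{align}
&\|\nabla q\|_1\lesssim_0\|\partial_2u\|_1^2+m^2\|\partial_2^2\eta\|_1^2,\label{add1}\\
&\|u\|_j\lesssim_0\|\partial_2u\|_j,\qquad\|\eta\|_j\lesssim_0\|\partial_2\eta\|_j,\qquad
\|\eta\|_{L^\infty}^2\lesssim_0\|\partial_2\eta\|_0\|\partial_2\eta\|_1.\label{add2}
\end{align}
\end{thm}

\begin{rem}\label{rem:compare}
Theorem 2.1 of \cite{JJ} concerns the same data and the same class of solutions.
With $E:=c_1\mathfrak E_{2,0}^0e^{c_2\mathfrak E_{2,1}^0}$, $c_1\geqslant4$, it
assumes $m\geqslant c_3^{-1}\max\{E^{1/4},E\}$. For $c_3=\delta^2$ this implies
both \eqref{strong} and $m^4\geqslant\mathfrak E_{2,0}^0$. Its stability estimate
follows from \eqref{stab1}--\eqref{stab2} and has the additional factor
$e^{c_2\mathfrak E_{2,1}^0}$ on the right. Its remaining inequalities follow from
\eqref{add1}--\eqref{add2}. So Theorem \ref{thm:exist} contains that theorem.
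\end{rem}

Here is the idea of the proof. By symmetry, $[\nabla\eta]_1$ should be of size
$K/m$, whereas $\partial_1^3\eta$ is merely bounded. The curl of the momentum
equation expresses $L\curl\eta$ as a sum of products. All of them have a small
factor, except for the term $\partial_2u\cdot\partial_1^3\eta$ contained in
$\Delta\{u_j,\eta_j\}$. At frequencies $|k|\leqslant\lambda(1+|k_2|)$ we can
trade a derivative for $\lambda\partial_2$, and this term acquires the factor
$\lambda/m$. At the other frequencies we use the identity
\begin{equation}\label{key}
\Delta\{u_j,\eta_j\}=\partial_t\{\eta_j,\Delta\eta_j\}+2\partial_l\{\partial_lu_j,\eta_j\},
\end{equation}
and absorb the time derivative into the unknown. The resulting error has the
factor $1/\lambda$. For $\lambda=\sqrt m$ both factors equal $m^{-1/2}$, so a
contraction is to be expected when $K\ll\sqrt m$.

\subsection{Asymptotic behaviors of solutions}

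The decay rates are recorded by the quantities
\[
\mathcal D_i(w):=\sup_{t\geqslant0}\big(\wt^ih_i(w)+\wt^{i+1}e_i(w)\big)
+\int_0^\infty\big(\wt^ie_i(w)+\wt^{i+1}d_i(w)\big)\dd t .
\]
By Remark \ref{rem:compare}, the next two theorems contain Theorems 2.2 and 2.4
of \cite{JJ}.

\begin{thm}\label{thm:decay}
In Theorem \ref{thm:exist}, suppose also that $m^4\geqslant\mathfrak E_{2,0}^0$.
Then $\mathcal D_i(\eta)\leqslant C$ for $0\leqslant i\leqslant2$, and
\begin{equation}\label{fast}
\|u(t)\|_{3-i}^2+\int_0^te^{\nu(\tau-t)/2}\|u\|_{4-i}^2\,\dd\tau
\leqslant(1+m^2)C\wt^{-i-1}\qquad\mbox{for }i=1,2.
\end{equation}
\end{thm}

\begin{thm}\label{thm:conv}
Under the assumptions of Theorem \ref{thm:decay}, let $\eta^\lin$ solve
$L\eta^\lin=0$ with
$(\eta^\lin,\eta^\lin_t)|_{t=0}=(\PP\eta^0,\PP u^0)=:(\eta^0+\eta^{\rm r},u^0+u^{\rm r})$,
and let $\eta^\dd:=\eta-\eta^\lin$.
\begin{enumerate}[(1)]
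\item The field $\eta^\lin$ is symmetric and solenoidal, it has the regularity
of $\eta$, and
\[
\|u^{\rm r}\|_2\lesssim_0\|\partial_2\eta^0\|_2\|u^0\|_2,\qquad
\|\partial_2^j\eta^{\rm r}\|_{3-j}\lesssim_0\|\partial_2\eta^0\|_2\|\partial_2^j\eta^0\|_{3-j}
\quad(j=0,1).
\]
\item We have
\[
\sup_{t\geqslant0}\big(h_0(\eta^\dd)+e_0(\eta^\dd)\big)+\int_0^\infty e_0(\eta^\dd)\,\dd t
+\mathcal D_1(\eta^\dd)+\mathcal D_2(\eta^\dd)\leqslant Cm^{-1}.
\]
\item If $\partial_1(\eta^0,u^0)\in H^3\times H^2$, then
$\mathcal D_0(\eta^\dd)\leqslant Cm^{-1}(1+\|\partial_1\eta^0\|_3^2+\|\partial_1u^0\|_2^2)$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

Set $\lambda:=\max\{1,\sqrt m\}$ and $\eps:=\lambda/m$. These definitions and
\eqref{strong} give
\begin{equation}\label{eps}
m^{-1}\leqslant\eps,\qquad\lambda^{-1}\leqslant\eps,\qquad\eps K\leqslant\delta .
\end{equation}
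Let $\Pi$ be the Fourier projection onto the frequencies $k\in2\pi\mathbb{Z}^2$
with $|k|>\lambda(1+|k_2|)$. Throughout, $\delta$ is taken small in terms of
$\nu$.

\subsection{Basic estimates}

\begin{lem}\label{lem:prod}
For $0\leqslant i\leqslant2$ and $j=0,1$,
\begin{align}
&\|fg\|_0\lesssim_0\|(f,\partial_2f)\|_0\|g\|_1,&&
\|f\|_{L^\infty}^2\lesssim_0\|(f,\partial_2f)\|_0[f]_1,\label{p1}\\
&\|fg\|_j\lesssim_0[f]_1\|g\|_j,&&
[fg]_i\lesssim_0[f]_1[g]_i+[f]_i[g]_1,\label{p2}\\
&\|(1-\Pi)\Delta f\|_0\lesssim_0\lambda[f]_1,&&
\|\Pi(fg)\|_0\lesssim_0\lambda^{-1}\|f\|_1\|g\|_1.\label{p3}
\end{align}
\end{lem}

\begin{proof}
The fundamental theorem of calculus in one variable gives
\[
\sup_{y_2}|f|^2\lesssim_0\int_\T|(f,\partial_2f)|^2\dd y_2,\qquad
\sup_{y_1}\int_\T|g|^2\dd y_2\lesssim_0\|g\|_0\|g\|_1,
\]
and together these imply \eqref{p1}. The first bound in \eqref{p2} follows from
$\|f\|_{L^\infty}\lesssim_0[f]_1$ and $\|g\nabla f\|_0\lesssim_0[f]_1\|g\|_1$.
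Applying it to the two terms of $\nabla(fg)$, or of $\partial_2(fg)$, gives the
second bound for $i=0$, or $i=1$. For $i=2$ use also
$\|\partial_2f\,\partial_2g\|_0\lesssim_0[f]_2[g]_1$.

The first bound in \eqref{p3} is immediate from Plancherel's theorem. For the
second, let $\|\varphi\|_0=1$ and $\psi:=\nabla\Delta^{-1}\Pi\varphi$. Then
$\|(\psi,\partial_2\psi)\|_0\leqslant\lambda^{-1}$, so by \eqref{p1}
\[
|(fg,\Pi\varphi)_{L^2}|=|(\nabla(fg),\psi)_{L^2}|
\leqslant\|\nabla f\|_0\|\psi g\|_0+\|\nabla g\|_0\|\psi f\|_0
\lesssim_0\lambda^{-1}\|f\|_1\|g\|_1.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:poinc}
Suppose either that $\bar w=0$, or that $w\in\{\eta,u\}$ for an admissible pair
with $\|\partial_2\eta\|_2\leqslant1$. Then, for $0\leqslant i\leqslant2$,
\begin{equation}\label{poinc}
\|w\|_i\lesssim_0\|\partial_2w\|_i,\qquad[w]_i\lesssim_0\|P_iw\|_0,\qquad
[\nabla w]_i\lesssim_0\|\nabla P_iw\|_0 .
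\end{equation}
\end{lem}

\begin{proof}
Poincar\'e's inequality in $y_2$ gives $\|w-\bar w\|_i\leqslant\|\partial_2w\|_i$.
By symmetry $\bar\eta_2=\bar u_2=0$, so for the first bound only $\bar\eta_1$ and
$\bar u_1$ remain. Since
$\overline{\{f,g\}}=-\partial_1\overline{g\,\partial_2f}$, averaging
\eqref{constr} gives
\[
\partial_1\bar\eta_1=\partial_1\overline{\eta_2\partial_2\eta_1},\qquad
\partial_1\bar u_1=\partial_1\big(\overline{u_2\partial_2\eta_1+\eta_2\partial_2u_1}\big).
\]
As $\bar\eta_1$ and $\bar u_1$ have mean zero and
$\|fg\|_i\lesssim_0\|f\|_2\|g\|_i$, in both cases
$\|\bar w_1\|_i\lesssim_0\|\partial_2\eta\|_2\|\partial_2w\|_i$. The other two
bounds follow from the first and Poincar\'e's inequality.
\end{proof}

Let $Z$ be the Banach space of functions $f\in C^0H^2\cap C^1H^1$ for which
\begin{equation}\label{Z}
\|f\|_Z:=\|f\|_{L^\infty H^2}+m\|f\|_{L^\infty X\cap L^2X}+\|f_t\|_{L^\infty H^1\cap L^2X}
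+\lambda^{-1}\big(\|f_t\|_{L^2H^2}+\|\Box f\|_{L^2L^2}\big)
\end{equation}
is finite. Spatial Fourier multipliers with bounded symbol act boundedly on $Z$.

\begin{lem}\label{lem:alg}
For $f,g\in Z$ we have
$\|fg\|_Z+\lambda^{-1}\|f_tg\|_{L^2H^2}\lesssim_0\eps\|f\|_Z\|g\|_Z$.
\end{lem}

\begin{proof}
Let $\|f\|_Z=\|g\|_Z=1$. By \eqref{p2}, each of the first three terms of
$\|fg\|_Z$ is $\lesssim_0m^{-1}$, since one factor can be placed in $L^\infty X$.
Also
\[
\|f_tg\|_{L^2H^2}\lesssim_0\|f_t\|_{L^2H^2}\|g\|_{L^\infty X}
+\|f_t\|_{L^2X}\|g\|_{L^\infty H^2}\leqslant\lambda/m+1 .
\]
The same bound holds in $L^2L^2$ for
\begin{equation}\label{box}
\Box(fg)=f\Box g+g\Box f+2(f_tg_t-m^2\partial_2f\,\partial_2g).
\end{equation}
Divide these two bounds by $\lambda$ and use \eqref{eps}.
\end{proof}

In the next lemma $e_i,d_i,h_i$ are evaluated at $w$, and
$\mathcal E_i:=e_i+2\nu(P_iw,P_iw_t)_{L^2}+\nu^2h_i$. Nonzero frequencies have
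length at least $2\pi$, so $\mathcal E_i$ is comparable to $e_i+h_i$.

\begin{lem}\label{lem:lin}
Let $(w^0,w^1)\in\underline H^3\times\underline H^2$ and $f\in L^2\underline H^1$.
The problem $Lw=f$, $(w,w_t)|_{t=0}=(w^0,w^1)$ has a unique solution with
$w\in C^0\underline H^3$ and $w_t\in C^0H^2\cap L^2_{\rm loc}H^3$. With
$r_i:=\|\Lambda^{-1}P_if\|_0$, it satisfies
\begin{align}
&e_i'+2\nu d_i=2\langle P_if,P_iw_t\rangle_{H^{-1},H^1}\leqslant2r_i\sqrt{d_i},\label{en1}\\
&\mathcal E_i'+c(d_i+e_i)\lesssim r_i^2+r_i\sqrt{h_i}.\label{en2}
\end{align}
If $w^0$, $w^1$ and $f$ are symmetric and solenoidal, then so is $w$, and
\begin{equation}\label{lin}
\|\nabla w\|_Z+\|w_t\|_{L^2H^3}\lesssim\|(\nabla w^0,w^1,m\partial_2w^0)\|_2
+\|f\|_{L^1H^1\cap L^2H^1}.
\end{equation}
\end{lem}

\begin{proof}
Each Fourier coefficient is determined by the equation
$\hat w''+\nu|k|^2\hat w'+m^2k_2^2\hat w=\hat f$. For a finite sum of modes, test
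$LP_iw=P_if$ with $2P_iw_t$ to get \eqref{en1}, and with $2P_i(w_t+\nu w)$ to get
\[
\mathcal E_i'+2\nu\big(d_i-\|P_iw_t\|_0^2+\|m\partial_2P_iw\|_0^2\big)
\leqslant2r_i\big(\sqrt{d_i}+\nu\sqrt{h_i}\big).
\]
This gives \eqref{en2}, because $4\pi^2\|P_iw_t\|_0^2\leqslant d_i$. Hence
\[
\sup_{[0,T]}\mathcal E_0+\int_0^T(d_0+e_0)\,\dd t
\lesssim\mathcal E_0(0)+\int_0^T\|f\|_1^2\,\dd t+\Big(\int_0^T\|f\|_1\,\dd t\Big)^2 .
\]
Applied to differences of partial sums, this shows that the Fourier series
converges in the stated spaces, and the estimates pass to the limit. A symmetric
solenoidal field with mean zero has $\bar w=0$, so
$m^2[\nabla w]_1^2\lesssim_0e_0$ by \eqref{poinc}. Together with
$\Box w=f+\nu\Delta w_t$ and $\lambda\geqslant1$, this proves \eqref{lin}.
\end{proof}

\subsection{A change of unknown}

Let $Y$ be the Banach space of symmetric fields $\eta$ with mean zero and
$\|\eta\|_Y:=\|\nabla\eta\|_Z<\infty$. No constraint is imposed on its elements.
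For $\eta\in Y$ put $u:=\eta_t$ and
\begin{equation}\label{Q}
\varrho:=\Pi\Delta^{-1}\{\eta_j,\Delta\eta_j\},\qquad
Q(\eta,\eta):=\nabla\Delta^{-1}\{\eta_1,\eta_2\}+\nabla^\perp\Delta^{-1}\varrho,\qquad
\xi:=\eta+Q(\eta,\eta).
\end{equation}
We extend $Q$ to a bilinear map by polarization. From
$\Div(\nabla f\otimes\nabla f)=\Delta f\,\nabla f+\frac12\nabla|\nabla f|^2$ we get
\begin{equation}\label{rho}
\varrho=-\Delta^{-1}\curl\Div\,\Pi(\nabla\eta_j\otimes\nabla\eta_j).
\end{equation}
Thus $\nabla Q(\eta,\eta')$ is obtained by applying Fourier multipliers, bounded
independently of $m$, to products of entries of $\nabla\eta$ and $\nabla\eta'$.
It therefore obeys the bounds \eqref{p2}, and by Lemma \ref{lem:alg}
\begin{equation}\label{Qest}
\|\nabla Q(\eta,\eta')\|_Z\lesssim_0\eps\|\eta\|_Y\|\eta'\|_Y .
\end{equation}

\begin{lem}\label{lem:key}
For $\eta\in Y$ we have $\xi\in Y$ and
\begin{equation}\label{equiv}
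\Div\xi=\det\nabla\zeta-1,\qquad
L\curl\xi-N(\eta)=\curl_\A\Box\eta-\nu\Delta_\A\curl_\A u,
\end{equation}
where $N(\eta)=\sum_{n=2}^4N_n(\eta,\dots,\eta)$ and $N_n$ is an $n$-linear map,
of norm $\lesssim\eps^{n-1}$, from $Y^n$ to the functions in $L^1L^2\cap L^2L^2$
that are odd in $y_2$.
\end{lem}

\begin{proof}
The first identity is $\det\nabla\zeta=1+\Div\eta+\{\eta_1,\eta_2\}$. For any
field $w$,
\begin{equation}\label{curlA}
\curl_\A w=\curl w+\{w_j,\eta_j\}=\curl\big((\nabla\zeta)^{\tr}w\big).
\end{equation}
With $\sigma:=\{u_j,\eta_j\}$ and $\omega:=\curl_\A u=\curl u+\sigma$, it follows
that
\[
\curl_\A\Box\eta-\nu\Delta_\A\omega
=L\curl\eta+\{\Box\eta_j,\eta_j\}-\nu\Div(G\nabla\omega)-\nu\Delta\sigma .
\]
Both sides of \eqref{key} expand to
$\{\Delta u_j,\eta_j\}+2\{\partial_lu_j,\partial_l\eta_j\}+\{u_j,\Delta\eta_j\}$.
Consequently
\[
L\varrho=\Box\varrho-\nu\Pi\Delta\sigma+2\nu\Pi\partial_l\{\partial_lu_j,\eta_j\}.
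\]
Since $\curl\xi=\curl\eta+\varrho$, the second identity holds with
\[
N(\eta):=-\{\Box\eta_j,\eta_j\}+2\nu\Pi\partial_l\{\partial_lu_j,\eta_j\}
+\nu(1-\Pi)\Delta\sigma+\Box\varrho+\nu\Div(G\nabla\omega).
\]
The bracket of two functions is odd in $y_2$ if their parities agree, and even
if they are opposite. The diagonal entries of $G$ are even and the others odd.
So $N(\eta)$ is odd and $\xi$ is symmetric.

Write $F:=\nabla\eta$. Lemma \ref{lem:prod}, with \eqref{rho} and \eqref{box} for
the fourth line, bounds the five terms of $N$:
\begin{align*}
\|\{\Box\eta_j,\eta_j\}\|_0&\lesssim_0[F]_1\|\Box F\|_0,\\
\|\partial_l\{\partial_lu_j,\eta_j\}\|_0&\lesssim_0[F]_1\|F_t\|_2,\\
\|(1-\Pi)\Delta\sigma\|_0&\lesssim_0\lambda[F]_1[F_t]_1,\\
\|\Box\varrho\|_0&\lesssim_0[F]_1\|\Box F\|_0+\lambda^{-1}\big(\|F_t\|_1^2+m^2[F]_1^2\big),\\
\|\Div(G\nabla\omega)\|_0&\lesssim_0[G]_1\|\omega\|_2 .
\end{align*}
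In each product the first factor is in $L^\infty\cap L^2$ in time and the second
is in $L^2$, so the product is in $L^1\cap L^2$. Let $R:=\|\eta\|_Y$. By
\eqref{Z}, the first four lines have norm
$\lesssim_0(\lambda/m+1/\lambda)R^2\leqslant2\eps R^2$. By Lemma \ref{lem:alg},
\[
m\|G\|_{L^\infty X\cap L^2X}+\lambda^{-1}\|\omega\|_{L^2H^2}\lesssim_0R+\eps R^2,
\]
so the last line has norm $\lesssim_0\eps(R+\eps R^2)^2$. These estimates and the
parity count treat each occurrence of $\eta$ separately. They therefore hold for
the multilinear maps defined by the terms of degree $2$, $3$ and $4$.
\end{proof}

\subsection{Existence and uniqueness}

(1) \emph{The contraction.} By \eqref{eps} and Lemma \ref{lem:poinc},
$[\nabla\eta^0]_1\lesssim_0K/m\leqslant\delta$. Put $Q^0:=Q(\eta^0,\eta^0)$ and
$Q^1:=2Q(\eta^0,u^0)$. Then \eqref{p2} gives
\begin{equation}\label{data}
\|(\nabla Q^0,Q^1,m\partial_2Q^0)\|_2\lesssim_0K^2/m\leqslant K .
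\end{equation}
The fields $\eta^0+Q^0$ and $u^0+Q^1$ are symmetric, and solenoidal by
\eqref{constr}. Let $\xi^*$ solve $L\xi^*=0$ with these data, so that
$\|\xi^*\|_Y\leqslant c_*K$ by \eqref{lin}, where $c_*$ depends only on $\nu$.
Denote by $L^{-1}$ the solution operator with zero data, and consider the
equation
\begin{equation}\label{fix}
\eta=\xi^*+L^{-1}\nabla^\perp\Delta^{-1}N(\eta)-Q(\eta,\eta)\qquad\mbox{in }Y.
\end{equation}
By \eqref{lin}, \eqref{Qest} and Lemma \ref{lem:key}, the right side is $\xi^*$
plus $n$-linear maps of norm $\lesssim\eps^{n-1}$, $2\leqslant n\leqslant4$. On
the ball $\|\eta\|_Y\leqslant2c_*K$ its Lipschitz constant is
$\lesssim\eps K\leqslant\delta$. For small $\delta$ it is thus a contraction of
this ball into itself. The fixed point satisfies
\begin{equation}\label{bound}
\|\eta\|_Y+\|\xi_t\|_{L^2H^3}\lesssim K,\qquad
\|\eta-\xi^*\|_Y\lesssim\eps K^2,\qquad
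\sup_{t\geqslant0}\,[\nabla\eta]_1\lesssim\delta,
\end{equation}
where the bound for $\xi=\xi^*+L^{-1}\nabla^\perp\Delta^{-1}N(\eta)$ comes from
\eqref{lin}.

At $t=0$, \eqref{fix} says that
$\eta(0)-\eta^0=-Q(\eta(0)+\eta^0,\eta(0)-\eta^0)$. By \eqref{p2},
$\|\nabla(\eta(0)-\eta^0)\|_0\lesssim\delta\|\nabla(\eta(0)-\eta^0)\|_0$, so
$\eta(0)=\eta^0$. The time derivative of \eqref{fix} then gives
$u(0)-u^0=-2Q(\eta^0,u(0)-u^0)$, and in the same way $u(0)=u^0$.

\medskip
(2) \emph{Recovery of the equations.} By \eqref{fix}, $\Div\xi=0$ and
$L\curl\xi=N(\eta)$. So \eqref{equiv} gives $\det\nabla\zeta=1$, whose time
derivative is $\Div_\A u=0$. Since $\eta(t)\in C^1$ and
$\|\nabla\eta\|_{L^\infty}\leqslant1/2$, each $\zeta(t)$ is a
$C^1$-diffeomorphism. Moreover $\A=(\nabla\zeta)^{-\tr}$. The two operators
$\A_{jl}\partial_l$ commute on $H^2$, because their commutator is a vector field
that annihilates $\zeta_1$ and $\zeta_2$.

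Let $W:=\nu\Delta_\A u-\Box\eta\in L^2\underline H^1$. Then $\curl_\A W=0$ by
\eqref{equiv}. By \eqref{curlA}, $(\nabla\zeta)^{\tr}W=\nabla q+a(t)$ for some
$q\in L^2\underline H^2$ and $a(t)\in\mathbb{R}^2$; that is,
$W=\nabla_\A q+\A a$. Integration over $\T^2$ shows that $a=0$. This is the
momentum equation.

Apply $\Div_\A$ to it, and apply $\Box$ to $\{\zeta_1,\zeta_2\}=1$. We obtain
\[
\Delta q+\Div(G\nabla q)=-\Div_\A\Box\eta=2\{u_1,u_2\}-2\{b_1,b_2\}\in C^0L^2 .
\]
By \eqref{p2}, $\|\Div(G\nabla q)\|_0\lesssim\delta\|q\|_2$. The operator on the
left is thus a small perturbation, continuous in $t$, of the isomorphism
$\Delta:\underline H^2\to\underline H^0$. Hence $q\in C^0\underline H^2$, and
$u_t\in C^0L^2$ by the momentum equation. The remaining regularity is contained
in $\eta\in Y$.

Lemma \ref{lem:poinc} now applies at every time, and with \eqref{p1} it gives
\eqref{add2}. Each term of $\{w_1,w_2\}$ is a product of an entry of
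$\partial_1w$ and an entry of $\partial_2w$. Using \eqref{p1} with either factor
in the role of $f$, and then \eqref{poinc}, we find
\begin{equation}\label{press}
\|q\|_2\lesssim_0\min\big\{\|\partial_2(u,b)\|_1^2,\ \|(u,b)\|_2\|\partial_2^2(u,b)\|_0\big\}.
\end{equation}
This contains \eqref{add1}.

\medskip
(3) \emph{Uniqueness.} For any strong solution, $\zeta$ is $C^1$ in $(y,t)$, and
the chain rule shows that $(v,M,p):=(u,m\partial_2\zeta,q)\circ\zeta^{-1}$ solves
\eqref{mhd}. Locally in time, $(v,M)\in L^\infty H^2$, $(v,M)_t\in L^2L^2$ and
$\nabla v\in L^2L^\infty$. The difference $(V,B)$ of two such pairs satisfies
\[
\frac12\frac{\dd}{\dd t}\|(V,B)\|_0^2+\nu\|\nabla V\|_0^2
\leqslant\|\nabla v\|_{L^\infty}\|(V,B)\|_0^2+2\|\nabla M\|_{L^4}\|V\|_{L^4}\|B\|_0 .
\]
By $H^1\subset L^4$ and the inequalities of Young and Gronwall, the data
determine $v$. They then determine $\zeta$, which solves $\zeta_t=v(\zeta,t)$
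with $\nabla v\in L^1_{\rm loc}L^\infty$, and hence also $u$ and $q$.

\subsection{Stability estimates}

Estimate \eqref{stab1} is contained in \eqref{bound}, so only \eqref{stab2}
remains. From now on $e_i,d_i,h_i,\mathcal E_i$ are evaluated at $\eta$ unless
another argument is shown. We have $e_2\leqslant e_1\leqslant e_0$ and
$h_{i+1}\leqslant m^{-2}e_i$, and \eqref{stab1} gives
\begin{equation}\label{known}
\sup_{t\geqslant0}(h_0+e_0)+\int_0^\infty e_0\,\dd t\lesssim K^2,\qquad
\sup_{t\geqslant0}h_1+\int_0^\infty h_1\,\dd t\lesssim K^2m^{-2}\leqslant\delta^2 .
\end{equation}
Write the momentum equation as
\begin{equation}\label{Leta}
L\eta=\mathcal M-\nabla q,\qquad\mathcal M:=\nu\Div(G\nabla u)-\tilde\A\nabla q .
\end{equation}
By \eqref{p2} and \eqref{poinc}, $[G]_i^2+[\tilde\A]_i^2\lesssim h_i$ and
$[\nabla u]_i^2\lesssim d_i$. Therefore \eqref{press} and \eqref{p2} yield
\begin{equation}\label{force}
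\|q\|_2^2\lesssim e_0e_2,\qquad
\|\Lambda^{-1}P_i\mathcal M\|_0^2\lesssim h_1(d_i+e_0e_2)+h_id_1\qquad(0\leqslant i\leqslant2).
\end{equation}
Use the identity in \eqref{en1} with $i=1$, and integrate the term $\nabla q$ by
parts. Since $[\Div u]_1^2\lesssim h_1d_1$ by \eqref{constr}, the right side is
$\lesssim\sqrt{h_1}\,(d_1+\sqrt{e_0e_1d_1})$. Thus
$e_1'+\nu d_1\lesssim h_1e_0e_1$. As
$\int_0^\infty h_1e_0\,\dd t\lesssim K^4m^{-2}\leqslant1$, Gronwall's inequality
gives
\begin{equation}\label{d1}
\int_0^\infty d_1\,\dd t\lesssim e_1(0)\leqslant\mathfrak E_{2,1}^0 .
\end{equation}
Finally $u=\xi_t-2Q(\eta,u)$, so that
$\|u\|_3\lesssim\|\xi_t\|_3+\delta\|u\|_3+K\sqrt{d_1}$ by \eqref{p2}. Now
\eqref{stab2} follows from \eqref{bound} and \eqref{d1}, and Theorem
\ref{thm:exist} is proved. \qed

\section{Proof of Theorem \ref{thm:decay}}\label{sec:decay}

We use Gronwall's inequality in the following form. If nonnegative functions
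satisfy $\alpha'+c\beta\lesssim\phi\alpha+\gamma$ and
$\int_0^\infty\phi\,\dd t\leqslant C$, then for $j\geqslant0$
\begin{equation}\label{gron}
\sup_{t\geqslant0}\wt^j\alpha+\int_0^\infty\wt^j\beta\,\dd t
\leqslant C\Big(\alpha(0)+\int_0^\infty\big(j\wt^{j-1}\alpha+\wt^j\gamma\big)\dd t\Big).
\end{equation}

\subsection{Decay of the energies}
For equation \eqref{Leta}, the bounds \eqref{force} give
$r_i^2\lesssim h_1d_i+h_id_1+e_0e_i$. Insert this in \eqref{en1} and
\eqref{en2}. Young's inequality and $h_1\lesssim\delta^2$ lead to
\begin{align}
e_i'+cd_i&\lesssim e_0e_i+h_id_1,\label{a}\\
\mathcal E_i'+ce_i&\lesssim(e_0+h_1)\mathcal E_i+(d_1+\sqrt{d_1})\mathcal E_i.\label{b}
\end{align}
For $i=1$ the last term of each line can be omitted, because then
$h_id_1=h_1d_i$.

Let $\kappa:=1+m^{-2}$. Then $\mathcal E_i\lesssim\kappa e_{i-1}$ for $i=1,2$,
and $\kappa^2K^2\leqslant C$ because $m^4\geqslant K^2$. In view of
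\eqref{known}, we may apply \eqref{gron} to \eqref{b} with $i=j=1$, and then to
\eqref{a} with $i=1$, $j=2$. This gives $\mathcal D_1(\eta)\leqslant C\kappa K^2$.
In particular $\int_0^\infty\wt^2d_1\,\dd t\leqslant C$, and so
$\int_0^\infty(d_1+\sqrt{d_1})\,\dd t\leqslant C$. Next, \eqref{b} with $i=j=2$
gives
\[
\sup_{t\geqslant0}\wt^2\mathcal E_2+\int_0^\infty\wt^2e_2\,\dd t\leqslant C\kappa^2K^2\leqslant C.
\]
For $i=0$ and $i=2$ we now know that $\int_0^\infty\wt^ie_i\,\dd t\leqslant C$
and $\wt^{i+1}h_id_1\leqslant C\wt d_1$. Hence \eqref{a} with $j=i+1$ gives
$\mathcal D_i(\eta)\leqslant C$.

\subsection{Faster decay of the velocity}
Let $i\in\{1,2\}$, $\alpha:=\|\Lambda^{3-i}u\|_0^2$ and
$\beta:=\|\Lambda^{4-i}u\|_0^2\geqslant\alpha$. We have
$u_t-\nu\Delta u=m\partial_2b+\mathcal M-\nabla q$. By \eqref{p2} and
\eqref{force}, the squared $H^{2-i}$-norm of the right side is
\[
\lesssim m^2e_i+h_1\beta+(2-i)h_0d_1+e_0e_2 .
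\]
The energy estimate for the heat equation therefore yields
\[
\alpha'+\tfrac\nu2\alpha+\tfrac\nu2\beta\leqslant(1+m^2)C\wt^{-i-1}+(2-i)Cd_1 .
\]
Integrate against $e^{\nu(\tau-t)/2}$ over $0<\tau<t$. Since
$\wt^{i+1}e^{\nu(\tau-t)/4}\lesssim\langle\tau\rangle^{i+1}$ and
$\int_0^\infty\wt^2d_1\,\dd t\leqslant C$, we obtain \eqref{fast}. \qed

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}

We have $(\eta^{\rm r},u^{\rm r})=-\nabla\Delta^{-1}(\Div\eta^0,\Div u^0)$. So
assertion (1) follows from \eqref{constr}, \eqref{p2}, \eqref{poinc} and Lemma
\ref{lem:lin}. The argument of Section \ref{sec:decay}, with zero right sides,
gives $\mathcal D_i(\eta^\lin)\leqslant C$. This settles (2) and (3) for
$m\leqslant1$, and we assume from now on that $m\geqslant1$.

The data of $\xi^*-\eta^\lin$ are $(\PP Q^0,\PP Q^1)$. Hence \eqref{lin},
\eqref{data} and \eqref{bound} give
\begin{equation}\label{err}
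\sup_{t\geqslant0}\big(h_0(\eta^\dd)+e_0(\eta^\dd)\big)+\int_0^\infty e_0(\eta^\dd)\,\dd t
\lesssim\|\eta^\dd\|_Y^2\lesssim\eps^2K^4=K^4m^{-1}.
\end{equation}
For the weighted bounds put $s_i:=\sup_{t\geqslant0}(\wt h_1+\wt^ih_i)$, and
split $\eta^\dd=g+z$, where $g:=-\nabla\Delta^{-1}\{\eta_1,\eta_2\}$ and
$z:=\PP\eta^\dd$. We have $g_t=-\nabla\Delta^{-1}\Div(\tilde\A^{\tr}u)$, and the
same formula holds for $m\partial_2g$ with $b$ in place of $u$. By \eqref{p2} and
\eqref{poinc},
\[
h_i(g)\lesssim h_1h_i,\qquad e_i(g)\lesssim h_1e_i+h_ie_1,\qquad d_i(g)\lesssim h_1d_i+h_id_1 .
\]
Theorem \ref{thm:decay} then gives $\mathcal D_i(g)\leqslant Cs_i$.

The field $z$ solves $Lz=\PP\mathcal M$ with zero data. For this equation,
\eqref{force} and Theorem \ref{thm:decay} give
$\int_0^\infty\wt^{i+2}r_i^2\,\dd t\leqslant Cs_i$. In \eqref{en2} use
$r_i\sqrt{h_i(z)}\leqslant\wt^2r_i^2+\wt^{-2}h_i(z)$ and apply \eqref{gron} with
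$j=i$. Then apply \eqref{gron} to \eqref{en1} with $j=i+1$. As
$\mathcal E_i(z)\lesssim e_{i-1}(z)$ for $i=1,2$, the result is
\[
\mathcal D_0(z)\leqslant Cs_0,\qquad
\mathcal D_i(z)\leqslant C\Big(s_i+\int_0^\infty\wt^{i-1}e_{i-1}(z)\,\dd t\Big)\quad(i=1,2).
\]
From $h_i\leqslant m^{-2}e_{i-1}$ we get $s_1+s_2\leqslant Cm^{-2}$. Starting
from \eqref{err} and taking first $i=1$ and then $i=2$, we obtain (2).

For (3) it remains to bound $s_0$. We have
$h_0\lesssim h_1+h_0(\eta^\dd)+\|\partial_1^3\eta^\lin\|_0^2$. Every nonzero
Fourier mode $\hat w$ of $\eta^\lin$ has $|k_2|\geqslant2\pi$, and its energy
$|\hat w'|^2+m^2k_2^2|\hat w|^2$ does not increase. Therefore
\[
\|\partial_1^3\eta^\lin\|_0^2\leqslant\|\partial_1^3\eta^0\|_0^2+m^{-2}\|\partial_1^3u^0\|_0^2
\leqslant\|\eta^0\|_2\|\partial_1\eta^0\|_3+m^{-2}\|\partial_1u^0\|_2^2 .
\]
Since $\|\eta^0\|_2\lesssim_0K/m$, this and \eqref{err} give
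$s_0\leqslant Cm^{-1}(1+\|\partial_1\eta^0\|_3^2+\|\partial_1u^0\|_2^2)$, which
proves (3). \qed

\end{document}
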